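\documentclass[a4paper,11pt]{article}

\usepackage{fullpage,mathtools,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{ex}[thrm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\prb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}

\title{\textbf{On Negatively Associated Processes That Are Determined by Their Tails}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
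\maketitle

\begin{abstract}
Alishahi, Barzegar and Zamani proved that negatively associated Bernoulli sequences with summable covariances are tail trivial, and asked whether negative association alone suffices. We show that it does not. There is a negatively associated sequence of symmetric Bernoulli variables that can be recovered entirely from its tail $\sigma$-field, and a generic negatively associated law is determined by its tail in this way. We also show that summability is the exact threshold: for instance, the bound $|\cov(X_i,X_j)|\le a_ia_j$ forces tail triviality if and only if $\sum_i a_i<\infty$. In the positive direction, we prove that negative regression implies tail triviality with no assumption on the covariances. In particular, all conditionally negatively associated Bernoulli sequences are tail trivial.
\end{abstract}

\section{Introduction}\label{Sec:Intro}

By Kolmogorov's zero-one law, no information about a sequence of independent random variables survives the deletion of arbitrarily long initial segments. The same is true of several processes whose coordinates repel each other, and one may suspect that repulsion alone is responsible. We will see that this is wrong for one classical notion of repulsion, negative association, and right for another, negative regression.

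The earliest results of this kind concern uniform spanning forests. Their tail triviality is due to Pemantle \cite{Pem91} on Euclidean lattices and to Benjamini, Lyons, Peres and Schramm \cite{BLPS01} on arbitrary graphs. Lyons \cite{Lyo03} proved it for discrete determinantal processes. Alishahi, Barzegar and Zamani \cite{ABZ23} then found a general criterion, which covers all the strongly Rayleigh processes of Borcea, Br\"and\'en and Liggett \cite{BBL09}.

To state their criterion we need some terminology. Following Joag-Dev and Proschan \cite{JP83}, we call a family of random variables \textit{negatively associated} (NA) if $\cov(f,g)\le0$ whenever $f$ and $g$ are bounded increasing functions of disjoint finite subfamilies. Monotonicity is always meant in the weak, coordinatewise sense. The \textit{tail $\sigma$-field} of $X=(X_i)_{i\in\N}$ is $\Tcal(X)=\bigcap_n\sigma(X_i:i\ge n)$, and $X$ is \textit{tail trivial} if all events in $\Tcal(X)$ have probability $0$ or $1$. Theorem 1.1 of \cite{ABZ23} says that an NA Bernoulli sequence is tail trivial provided that it has \textit{summable covariances}, that is,
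\begin{align}\label{Eq:Summable}
	\forall i\in\N \, : \, \sum_{j=1}^\infty\big|\cov(X_i,X_j)\big|<\infty.
\end{align}
The introduction of that paper asks whether \eqref{Eq:Summable} can be weakened, and in particular whether it can be omitted. As far as we know, the question has remained open.

Our main result answers it in the negative, in the strongest possible form. Say that $X$ has a \textit{full tail} if every $X_i$ is almost surely equal to a $\Tcal(X)$-measurable random variable. A Bernoulli variable is \textit{symmetric} if its mean is $1/2$.

\begin{thrm}\label{Th:Main}
	There is an NA sequence of symmetric Bernoulli random variables with a full tail. In particular, negative association does not imply tail triviality. Moreover, in the compact space of all NA laws on $\{0,1\}^\N$ with the weak topology, the laws with a full tail form a dense $G_\delta$ set.
\end{thrm}

The proof occupies Subsections \ref{Subsec:Slices} and \ref{Subsec:Main}. We repeatedly append a long block of variables whose sum, taken modulo a power of two, records everything that came before. Storing information in checks on long blocks is an old idea, familiar for example from the bilaterally deterministic processes of Ornstein and Weiss \cite{OW75}. The difficulty here is to do it without losing negative association. We use a strict form of NA that was considered by Root and Kon \cite{RK24}, and exchangeable NA vectors whose sums have very irregular laws. That the sum of an NA vector need not have a log-concave law was shown by Markstr\"om \cite{Mar07}.

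In Subsection \ref{Subsec:Sharp} we show that \eqref{Eq:Summable} is the exact threshold, both among pointwise bounds of product form and among conditions that ignore the order of the variables.

\begin{thrm}\label{Th:Sharp}\leavevmode
	\begin{enumerate}
		\item[(a)] Let $(a_i)_{i\in\N}$ be positive numbers. The condition
		\begin{align*}
			\forall i\ne j \, : \, \big|\cov(X_i,X_j)\big|\le a_ia_j
		\end{align*}
		implies tail triviality for NA Bernoulli sequences if and only if $\sum_i a_i<\infty$.
		\item[(b)] Let $\phi:[0,1]\to[0,\infty)$ be continuous and increasing. The condition
		\begin{align*}
			\forall i\in\N \, : \, \sum_{j\ne i}\phi\big(|\cov(X_i,X_j)|\big)\le1
		\end{align*}
		implies tail triviality for NA sequences of symmetric Bernoulli variables if and only if $\liminf_{t\downarrow0}\phi(t)/t>0$.
	\end{enumerate}
	In both parts, the counterexamples can be chosen to have a full tail.
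\end{thrm}

The ``if'' directions follow from \cite{ABZ23}, and the ``only if'' directions are new. For example, taking $\phi(t)=t/\log(e/t)$ gives a counterexample in which the rows of the covariance matrix are uniformly bounded in $\ell^p$ for every $p>1$. In Subsection \ref{Subsec:Stationary} we deduce that, for bounded real-valued NA processes, even stationarity and exponentially decaying covariances do not give tail triviality.

Section \ref{Sec:NR} gives a hypothesis under which no covariance condition is needed. Write $X_A=(X_i)_{i\in A}$. A Bernoulli sequence satisfies \textit{negative regression} \cite{DR98} if, for all disjoint finite sets $A,B$ and every increasing $f$, the function $x\mapsto\E[f(X_A)\,|\,X_B=x]$ is decreasing on the support of $X_B$.

\begin{thrm}\label{Th:NR}
	Every Bernoulli sequence that satisfies negative regression is tail trivial.
\end{thrm}

This covers conditionally negatively associated processes and processes with the stochastic covering property. It therefore extends the results of \cite{Lyo03,ABZ23} on determinantal and strongly Rayleigh processes, by a different and short argument. Negative regression does not imply \eqref{Eq:Summable}, as Example \ref{Ex:Threshold} shows. The proof makes no use of negative association, which for three-valued variables is known not to follow from negative regression \cite{SH26}.

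Two questions are left open. Our examples for Theorem \ref{Th:Sharp}(a) have means that are not bounded away from zero, and we do not determine the corresponding threshold for symmetric variables. We also do not know whether negative regression in Theorem \ref{Th:NR} can be relaxed to negative pairwise correlations under every finite conditioning.

\section{Full tails and optimality of summable covariances}\label{Sec:Full}

This section contains the proofs of Theorems \ref{Th:Main} and \ref{Th:Sharp} and an application to stationary processes. We write $[n]=\{1,\dots,n\}$, $\mu(f)=\int f\,d\mu$ and $\osc(f)=\max f-\min f$. The bottom and top elements of a cube are $\zero$ and $\one$. We will often use the identity
\begin{align}\label{Eq:TotalCov}
	\cov(f,g)=\E\big[\cov(f,g\,|\,\mathcal G)\big]+\cov\big(\E[f\,|\,\mathcal G],\E[g\,|\,\mathcal G]\big).
\end{align}
We also use Harris' inequality \cite{Har60}, by which increasing functions of independent variables are nonnegatively correlated, and two facts from \cite{JP83}: multinomial vectors are NA, and a union of independent NA families is NA.

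\begin{rmrk}\label{Rm:Infinite}
	For a countable NA family of Bernoulli variables, $\cov(f,g)\le0$ also holds for bounded increasing Borel functions of disjoint \emph{infinite} subfamilies. Indeed, an increasing Borel set $E$ contains a compact set $K$ of almost the same probability. The upward closure of $K$ lies in $E$ and is a decreasing intersection of increasing cylinder sets. So $E$ can be approximated in measure by increasing cylinder sets on the same coordinates.
\end{rmrk}

\subsection{Mixtures of slices}\label{Subsec:Slices}

For $|w|\le n$, let $\nu_w$ be the uniform measure on the slice $\{y\in\{0,1\}^{2n}:\sum_jy_j=n+w\}$. Turning a uniformly chosen zero into a one maps $\nu_w$ to $\nu_{w+1}$, so $\nu_w(f)$ is increasing in $w$ when $f$ is increasing. We will show that a mixture of boundedly many central slices, with \emph{arbitrary} positive weights, is NA once $n$ is large. We first need an estimate for the binomial probabilities $\beta_c(a)=2^{-c}\binom ca$.

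\begin{lem}\label{Lem:Binomial}
	For every $s\in\N$ there is a constant $C_s$ such that
	\begin{align*}
		\beta_c(a)^2\le C_s\,c^{-1/2}\,\beta_c(a')
	\end{align*}
	whenever $c\ge1$, $a,a'\in\{0,\dots,c\}$ and $|a-a'|\le s$.
\end{lem}

\begin{proof}
	We may assume $c\ge8s$, as the other cases are finite in number. If $|a-c/2|\le c/4$, then $a,a'\in[c/8,7c/8]$. In this range consecutive values of $\beta_c$ differ by a factor of at most $7$. Hence $\beta_c(a)\le7^s\beta_c(a')$, and we conclude using $\beta_c(a)\le c^{-1/2}$. If $|a-c/2|>c/4$, then $\beta_c(a)\le e^{-c/8}$ by Hoeffding's inequality. Consecutive values of $\beta_c$ always differ by a factor of at most $c$, so $\beta_c(a)^2\le e^{-c/8}c^s\beta_c(a')$.
\end{proof}

\begin{prop}\label{Prop:Slices}
	Let $L\in\N$, let $p$ be a probability measure on $\{-L,\dots,L\}$ with full support, and let $0<\kappa\le\min\{p(-L),p(L)\}$. Put $\nu=\sum_wp(w)\nu_w$ and $\Delta(f)=\nu_L(f)-\nu_{-L}(f)$. If $n$ is large enough in terms of $L$ and $p$, then
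	\begin{align}\label{Eq:Slices}
		\cov_\nu(f,g)\le-\kappa^2\,\Delta(f)\,\Delta(g)
	\end{align}
	for all increasing functions $f,g$ on $\{0,1\}^{2n}$ that depend on disjoint sets of coordinates.
\end{prop}

\begin{proof}
	Assume $n\ge2L$. Let $f$ depend on $A$ and $g$ on $B=[2n]\setminus A$, and put $c=|A|$ and $d=|B|$. By symmetry we may assume $1\le c\le n\le d$. Let $K$ and $K'$ count the ones in $A$ and in $B$. Under every $\nu_w$, given $(K,K')$, the configurations on $A$ and $B$ are independent and uniform on their slices. We may therefore replace $f$ and $g$ by their conditional expectations, which are increasing functions of $K$ and of $K'$, respectively. Both sides of \eqref{Eq:Slices} are bilinear and vanish when $f$ or $g$ is constant, so it is enough to treat
	\begin{align*}
		f=1_{\{K\ge k\}},\qquad g=1_{\{K'\ge l\}},\qquad 1\le k\le c,\quad 1\le l\le d.
	\end{align*}
	Put $F(w)=\nu_w(f)$, $G(w)=\nu_w(g)$ and $w_0=k+l-1-n$.

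	If $w_0\ge L$, then $fg=0$ almost surely under $\nu$, and $\cov_\nu(f,g)=-\nu(f)\nu(g)$. Since $\nu(f)\ge\kappa F(L)\ge\kappa\Delta(f)$, and likewise for $g$, we obtain \eqref{Eq:Slices}. If $w_0\le-L$, then $(1-f)(1-g)=0$ almost surely, and we argue in the same way using $\nu(1-f)\ge\kappa(1-F(-L))\ge\kappa\Delta(f)$.

	Now suppose $|w_0|<L$. Under each $\nu_w$ we have $K'=n+w-K$, so $f$ is increasing in $K$, $g$ is decreasing in $K$, and $\cov_{\nu_w}(f,g)\le0$. Under $\nu_{w_0}$ we have $g=1-f$, so the covariance equals $-F(w_0)G(w_0)$. By \eqref{Eq:TotalCov},
	\begin{align}\label{Eq:SliceSplit}
		\cov_\nu(f,g)\le-p(w_0)F(w_0)G(w_0)+\Delta(f)\Delta(g).
	\end{align}
	Of the two values $(k,l-1)$ and $(k-1,l)$ of $(K,K')$, let $(a_0,b_0)$ be one with the smaller $\nu_{w_0}$-probability, and call this probability $q$. Both $F(w_0)$ and $G(w_0)$ are at least $q$, and their sum is $1$. Thus
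	\begin{align}\label{Eq:SliceGain}
		F(w_0)G(w_0)\ge q/2.
	\end{align}

	It remains to bound $\Delta(f)\Delta(g)$. Below, $C$ denotes constants that depend only on $L$. The coupling of $\nu_w$ with $\nu_{w+1}$ gives, for $-L\le w<L$,
	\begin{align*}
		F(w+1)-F(w)\le\frac{2c}{n}\,\nu_w(K=k-1),\qquad G(w+1)-G(w)\le\nu_w(K'=l-1).
	\end{align*}
	On the two events on the right, $(K,K')$ equals $(k-1,\,l+w-w_0)$ and $(k+w-w_0,\,l-1)$, respectively. Both points are within $2L$ of $(a_0,b_0)$ in each coordinate. For $(a,b)\in\{0,\dots,c\}\times\{0,\dots,d\}$ with $a+b=n+w$ we have
	\begin{align*}
		\nu_w(K=a,K'=b)=\frac{\beta_c(a)\beta_d(b)}{\beta_{2n}(n+w)},
	\end{align*}
	and $\beta_{2n}(n+w)$ is within a factor $C$ of $n^{-1/2}$ for $|w|\le L$. By Lemma \ref{Lem:Binomial} and $d\ge n$, each of the two events has probability at most
	\begin{align*}
		C\,n^{1/2}(cd)^{-1/4}\big(\beta_c(a_0)\beta_d(b_0)\big)^{1/2}\le C\,n^{1/4}(cd)^{-1/4}q^{1/2}\le C\,c^{-1/4}q^{1/2}.
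	\end{align*}
	Summing over $w$, we get
	\begin{align*}
		\Delta(f)\Delta(g)\le C\,\frac cn\,c^{-1/2}\,q\le\frac{Cq}{\sqrt n}.
	\end{align*}
	For large $n$ this is at most $q\min_wp(w)/4$. Then \eqref{Eq:SliceSplit} and \eqref{Eq:SliceGain} give $\cov_\nu(f,g)\le-\Delta(f)\Delta(g)$, which implies \eqref{Eq:Slices}.
\end{proof}

\subsection{Proof of Theorem \ref{Th:Main}}\label{Subsec:Main}

The proof has three steps. A small perturbation makes any NA vector $X$ strictly NA (Lemma \ref{Lem:Strict}). We then append a uniform point of the slice with $n+W$ ones, where the residue of $|W|$ encodes $X$ (Proposition \ref{Prop:Encode}). Increasing functions barely notice a residue, so its effect can be outweighed by a weak negative dependence between $X$ and the two extreme values of $W$. Finally, we iterate (Lemma \ref{Lem:Limit}).

Call a random vector $X\in\{0,1\}^m$ \textit{strictly NA} if its law has full support and there is $\eta\in(0,1]$ such that
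\begin{align}\label{Eq:Strict}
	\cov\big(u(X),v(X)\big)\le-\eta\,\osc(u)\,\osc(v)
\end{align}
for all increasing $u,v$ that depend on disjoint sets of coordinates.

\begin{lem}\label{Lem:Strict}
	If $X\in\{0,1\}^m$ is NA and $\varepsilon>0$, then there is a strictly NA vector $X'$ with $\prb(X'\ne X)<\varepsilon$. If the $X_i$ are symmetric, then so are the $X_i'$.
\end{lem}

\begin{proof}
	Let $(G_{ij})_{1\le i\le j\le m}$ be independent standard Gaussian variables, independent of $X$, and put $G_{ji}=-G_{ij}$ for $i<j$. Let $X_i'$ be the indicator of the event
	\begin{align*}
		X_i+\sigma\sum_{j=1}^mG_{ij}>\frac12.
	\end{align*}
	For small $\sigma>0$ we have $\prb(X'\ne X)<\varepsilon$, and symmetry is preserved. Given $X$ and the off-diagonal $G_{ij}$, the $X_i'$ are independent with means in $(0,1)$. In particular, $X'$ has full support.

	An increasing function $u$ is a constant plus a nonnegative combination, of total weight $\osc(u)$, of nonconstant increasing indicators on the same coordinates. There are finitely many such indicators. So it suffices to prove $\cov(u(X'),v(X'))<0$ for nonconstant increasing $u$ and $v$ depending on complementary sets $A$ and $B$.

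	Let $\Gamma=(G_{ij})_{i\in A,\,j\in B}$. Given $(X,\Gamma)$, the vectors $X_A'$ and $X_B'$ are independent. The covariance therefore equals $\cov(U,V)$, where $U=\E[u(X')\,|\,X,\Gamma]$ and $V=\E[v(X')\,|\,X,\Gamma]$. Here $U$ is an increasing function of $(X_A,\Gamma)$ and $V$ is an increasing function of $(X_B,-\Gamma)$. Since $X$ is NA, $\cov(\E[U|X],\E[V|X])\le0$.

	Choose $i\in A$ and $j\in B$ on which $u$ and $v$ actually depend. Then $U$ is strictly increasing and $V$ is strictly decreasing in $G_{ij}$. Given $X$, apply \eqref{Eq:TotalCov} conditioning on $G_{ij}$. The first term is nonpositive by Harris' inequality, and the second is strictly negative. Hence $\cov(U,V\,|\,X)<0$, and one more use of \eqref{Eq:TotalCov} finishes the proof.
\end{proof}

\begin{prop}\label{Prop:Encode}
	Let $X\in\{0,1\}^m$ be strictly NA and $\varepsilon\in(0,1)$. There is $L\in\N$ such that, for all sufficiently large $n$, a vector $Y$ of $2n$ symmetric Bernoulli variables can be coupled with $X$ so that
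	\begin{enumerate}
		\item[(i)] $(X,Y)$ is NA;
		\item[(ii)] $\prb(X\ne\psi(Y))\le\varepsilon$ for some function $\psi$;
		\item[(iii)] $|\cov(X_i,Y_j)|\le L/n$ and $|\cov(Y_j,Y_{j'})|\le L/n$ for all $i$ and all $j\ne j'$.
	\end{enumerate}
\end{prop}

\begin{proof}
	Let $\mu$ be the law of $X$, let $\eta$ be as in \eqref{Eq:Strict}, and put $\kappa=\varepsilon/5$. Define
	\begin{align*}
		t(x)=\frac{1_{\{x=\zero\}}}{\mu(\zero)}-\frac{1_{\{x=\one\}}}{\mu(\one)}.
	\end{align*}
	Then $\mu(t)=0$, and every increasing $u$ satisfies
	\begin{align}\label{Eq:Tilt}
		\cov_\mu(t,u)=u(\zero)-u(\one)=-\osc(u).
	\end{align}
	We will choose a small $\tau\in(0,1)$, depending only on $\mu$ and $\varepsilon$, with $\tau\max|t|\le\kappa$. In this proof, $C$ denotes constants that depend on $\mu$ and $\varepsilon$ but not on $\tau$, $L$ or $n$.

	\medskip\noindent\textit{The construction.}
	Put $M=2^m$, $R=\lceil\tau^{-2}\rceil$ and $L=RM$, and fix a bijection $\iota:\{0,1\}^m\to[M]$. Let $\lambda$ be uniform on $\{-L,\dots,L\}$, and let $q_x$ be uniform on the $2R$ points $\pm(\iota(x)+jM)$ with $0\le j<R$. Define the probability measures
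	\begin{align*}
		p_x&=\big(2\kappa+\tau t(x)\big)\delta_L+\big(2\kappa-\tau t(x)\big)\delta_{-L}+\kappa\lambda+(1-5\kappa)q_x,\\
		p_*&=2\kappa\,\delta_L+2\kappa\,\delta_{-L}+\kappa\lambda+(1-5\kappa)q_{\zero}.
	\end{align*}
	Each $p_x$ has full support and $p_x(\pm L)\ge\kappa$. Take $n$ so large that Proposition \ref{Prop:Slices} applies to all the $p_x$. Given $X=x$, sample $W$ from $p_x$, and then sample $Y$ from $\nu_W$.

	The vector $Y$ determines $W$, and $|W|\equiv\iota(X)\pmod M$ with probability at least $1-5\kappa$. This proves (ii). Since $\E[W]=2L\tau\mu(t)=0$, the $Y_j$ are symmetric. Also $\cov(X_i,Y_j)=\cov(X_i,W)/(2n)$, which is at most $L/n$ in absolute value. By Proposition \ref{Prop:Slices} and the exchangeability of $Y$, once (i) is known we have $-\frac1{4(2n-1)}\le\cov(Y_j,Y_{j'})\le0$. So only (i) remains to be proved.

	\medskip\noindent\textit{Conditional means.}
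	The nonzero integers in $[-L,L]$ split into $2R$ intervals of length $M$, and every $q_x$ gives mass $1/(2R)$ to each of them. So the masses that $q_x$ and $q_\zero$ give to a half-line differ by at most $1/(2R)\le\tau^2$. Consequently, for every increasing $H$ on $\{-L,\dots,L\}$,
	\begin{align}\label{Eq:Fine}
		\big|p_x(H)-p_*(H)-\tau t(x)\,\osc(H)\big|\le\tau^2\,\osc(H).
	\end{align}

	Let $f(x,y)$ and $g(x,y)$ be increasing functions that depend on disjoint sets of coordinates. The function $F(x,w)=\nu_w(f(x,\cdot))$ is increasing in both arguments. Put
	\begin{gather*}
		u(x)=p_*\big(F(x,\cdot)\big),\qquad \Delta_f(x)=F(x,L)-F(x,-L),\\
		\alpha=\osc(u),\qquad \alpha'=\tau\Delta_f(\zero).
	\end{gather*}
	Define $v,\Delta_g,\beta,\beta'$ from $g$ in the same way. The functions $u$ and $v$ are increasing and depend on disjoint sets of coordinates, and $\alpha,\alpha',\beta,\beta'\ge0$.

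	The function $F(x,\cdot)-F(\zero,\cdot)$ is nonnegative and its $p_*$-mean is at most $\alpha$. Its values at $L$ and $-L$ therefore lie in $[0,\alpha/(2\kappa)]$, which gives $|\Delta_f(x)-\Delta_f(\zero)|\le\alpha/(2\kappa)$. Applying \eqref{Eq:Fine} to $H=F(x,\cdot)$, we obtain
	\begin{align*}
		\E[f\,|\,X=x]=u(x)+\alpha't(x)+r(x),
	\end{align*}
	where
	\begin{align*}
		|r(x)|\le\tau|t(x)|\,\frac{\alpha}{2\kappa}+\tau^2\Big(\Delta_f(\zero)+\frac{\alpha}{2\kappa}\Big)\le C\tau(\alpha+\alpha').
	\end{align*}
	The same holds for $g$. Note also that $\osc(u+\alpha't)\le C(\alpha+\alpha')$ and $\osc(v+\beta't)\le C(\beta+\beta')$. Expanding the covariance and using \eqref{Eq:Strict} and \eqref{Eq:Tilt}, we find
	\begin{multline}\label{Eq:Between}
		\cov\big(\E[f|X],\E[g|X]\big)\\
		\le-\eta\alpha\beta-\alpha'\beta-\alpha\beta'+\var_\mu(t)\,\alpha'\beta'+C\tau(\alpha+\alpha')(\beta+\beta').
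	\end{multline}

	\medskip\noindent\textit{Conditional covariances.}
	By Proposition \ref{Prop:Slices}, $\cov(f,g\,|\,X=x)\le-\kappa^2\Delta_f(x)\Delta_g(x)\le0$ for every $x$. Keeping only the term $x=\zero$ gives
	\begin{align}\label{Eq:Within}
		\E\big[\cov(f,g\,|\,X)\big]\le-\mu(\zero)\,\kappa^2\tau^{-2}\,\alpha'\beta'.
	\end{align}
	Now choose $\tau$ so small that $\mu(\zero)\kappa^2\tau^{-2}\ge\var_\mu(t)+1$ and $C\tau\le\eta$, where $C$ is the constant in \eqref{Eq:Between}. Adding \eqref{Eq:Between} and \eqref{Eq:Within}, and recalling that $\eta\le1$, we conclude that
	\begin{align*}
		\cov(f,g)\le(C\tau-\eta)(\alpha+\alpha')(\beta+\beta')\le0.
	\end{align*}
	This proves (i).
\end{proof}

We describe the iteration in a form that will also serve for Theorem \ref{Th:Sharp}. Let $\Fcal$ be a family of NA laws on finite cubes of varying dimensions. Call $\Fcal$ \textit{extendable} if, for every $\mu\in\Fcal$ on $\{0,1\}^m$ and every $\varepsilon>0$, there is $\mu'\in\Fcal$ on some $\{0,1\}^{m'}$, with $m'>m$, such that
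\begin{itemize}
	\item the marginal of $\mu'$ on $[m]$ is within $\varepsilon$ of $\mu$ in total variation;
	\item with $\mu'$-probability at least $1-\varepsilon$, the first $m$ coordinates equal a fixed function of the remaining ones.
\end{itemize}

\begin{lem}\label{Lem:Limit}
	Let $\Fcal$ be extendable, let $\mu_1\in\Fcal$ be a law on $\{0,1\}^{m_1}$, and let $\varepsilon>0$. There is an NA Bernoulli sequence $X$ with a full tail such that the law of $X_{[m_1]}$ is within $\varepsilon$ of $\mu_1$, and the law of each $X_{[m]}$ is a limit of marginals on $[m]$ of members of $\Fcal$.
\end{lem}

\begin{proof}
	Put $\varepsilon_k=2^{-k}\varepsilon$. Recursively, obtain $\mu_{k+1}$ on $\{0,1\}^{m_{k+1}}$ by extending $\mu_k$ with parameter $\varepsilon_k$, and let $\psi_k$ be the corresponding function. For each $m$, the marginals of the $\mu_k$ on $[m]$ form a Cauchy sequence. Their limits are consistent and NA, so they define an NA sequence $X$. The law of $X_{[m_k]}$ is within $\sum_{j\ge k}\varepsilon_j=2\varepsilon_k$ of $\mu_k$. Hence
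	\begin{align*}
		\prb\big(X_{[m_k]}\ne\psi_k(X_{m_k+1},\dots,X_{m_{k+1}})\big)\le\varepsilon_k+2\varepsilon_{k+1}=2\varepsilon_k.
	\end{align*}
	By the Borel--Cantelli lemma, for each $i$ we have, almost surely,
	\begin{align*}
		X_i=\limsup_{k\to\infty}\,\psi_k(X_{m_k+1},\dots,X_{m_{k+1}})_i.
	\end{align*}
	The right-hand side is $\Tcal(X)$-measurable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Main}]
	By Lemma \ref{Lem:Strict} and Proposition \ref{Prop:Encode}, the family of NA laws on finite cubes with symmetric marginals is extendable. Lemma \ref{Lem:Limit} then gives the first assertion.

	The family of all NA laws on finite cubes is extendable for the same reason. Applying Lemma \ref{Lem:Limit} to the finite marginals of a given NA law on $\{0,1\}^\N$, we see that the laws with a full tail are dense. Let $\Ucal_k$ be the set of NA laws under which $X_{[k]}$ equals some function of finitely many $X_j$, $j>k$, with probability greater than $1-2^{-k}$. Each $\Ucal_k$ is open. A law with a full tail lies in every $\Ucal_k$ by martingale convergence. Conversely, a law in $\bigcap_k\Ucal_k$ has a full tail by the Borel--Cantelli argument above.
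\end{proof}

\begin{rmrk}
	The use of nonmonotone statistics cannot be avoided. If $X$ is NA and $T$ is an increasing tail event, then Remark \ref{Rm:Infinite} gives $\prb(E\cap T)\le\prb(E)\prb(T)$ for every increasing cylinder event $E$. Approximating $T$ by such events yields $\prb(T)\le\prb(T)^2$, so $T$ is trivial.
\end{rmrk}

\subsection{Optimality of the summable covariances property}\label{Subsec:Sharp}

In Proposition \ref{Prop:Encode}, $n$ is chosen after $L$, so the new covariances can be spread as thinly as we like. This gives part (b) of Theorem \ref{Th:Sharp}. For part (a) we spread them according to prescribed weights.

\begin{proof}[Proof of Theorem \ref{Th:Sharp}]
	(a) If $\sum_ia_i<\infty$, then \eqref{Eq:Summable} holds and \cite[Theorem 1.1]{ABZ23} applies. Suppose $\sum_ia_i=\infty$. Let $\Fcal$ consist of the NA laws on finite cubes with $|\cov(X_i,X_j)|<a_ia_j$ for all $i\ne j$. It suffices to show that $\Fcal$ is extendable. Indeed, Lemma \ref{Lem:Limit}, started from one symmetric variable with $\varepsilon=1/4$, then gives the required sequence with a full tail and with $X_1$ nonconstant.

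	Take a member of $\Fcal$ on $\{0,1\}^m$. By Lemma \ref{Lem:Strict}, we can replace it by a strictly NA vector $X_{[m]}$ whose law is arbitrarily close to it, and hence still in $\Fcal$. Let $Y_1,\dots,Y_{2n}$ be given by Proposition \ref{Prop:Encode}. Put $\delta=\min\{1,a_1,\dots,a_m\}$. Starting at $m+1$, choose consecutive finite intervals $I_1,\dots,I_{2n}$ with $\sum_{j\in I_s}a_j\ge1/\delta$ for each $s$. For $j\in I_s$, put
	\begin{align*}
		\pi_j=\frac{a_j}{\sum_{i\in I_s}a_i}\le\delta a_j.
	\end{align*}
	Independently of everything else and of each other, choose $J_s\in I_s$ with $\prb(J_s=j)=\pi_j$. For $j\in I_s$, define $\xi_j=1_{\{J_s=j\}}$ and $X_j=\xi_jY_s$. Since $Y_s=\sum_{j\in I_s}X_j$, the new coordinates determine $Y$, and hence determine $X_{[m]}$ with high probability.

	To see that the extended vector is NA, let $f$ and $g$ be increasing functions of disjoint sets of its coordinates. Given $\xi=(\xi_j)_j$, each $Y_s$ enters at most one of $f$ and $g$, so $\cov(f,g\,|\,\xi)\le0$. Moreover, $\E[f|\xi]$ and $\E[g|\xi]$ are increasing functions of disjoint sets of coordinates of $\xi$, which is NA as a union of independent multinomial vectors. By \eqref{Eq:TotalCov}, $\cov(f,g)\le0$.

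	Finally, if $i\le m$ and $j\in I_s$, then $|\cov(X_i,X_j)|=\pi_j|\cov(X_i,Y_s)|\le\pi_j/4<a_ia_j$. If $i\in I_s$ and $j\in I_{s'}$ are distinct, then $\cov(X_i,X_j)$ equals $\pi_i\pi_j\cov(Y_s,Y_{s'})$ when $s\ne s'$ and $-\pi_i\pi_j/4$ when $s=s'$. In both cases its absolute value is less than $a_ia_j$. So the extended law is in $\Fcal$.

	\medskip
	(b) If $\liminf_{t\downarrow0}\phi(t)/t>0$, then $\phi(t)\ge ct$ on $[0,1]$ for some $c>0$, and \cite[Theorem 1.1]{ABZ23} applies again. Otherwise, choose $t_k\downarrow0$ with $\phi(t_k)/t_k\to0$. For any fixed $L$, the integers $n_k=\lceil L/t_k\rceil$ satisfy
	\begin{align}\label{Eq:Phi}
		n_k\,\phi(L/n_k)\le(L/t_k+1)\,\phi(t_k)\longrightarrow0.
	\end{align}
	Let $\Fcal$ consist of the NA laws on finite cubes with symmetric marginals and with $\sum_{j\ne i}\phi(|\cov(X_i,X_j)|)<1$ for every $i$. Since $\phi$ is continuous, Lemma \ref{Lem:Strict} lets us approximate any member of $\Fcal$ by a strictly NA member. Apply Proposition \ref{Prop:Encode} to the latter with $n=n_k$. By (iii), the sum for an old index grows by at most $2n_k\phi(L/n_k)$, and the sum for a new index is at most $(m+2n_k)\phi(L/n_k)$. By \eqref{Eq:Phi}, the extended law is in $\Fcal$ for large $k$. Thus $\Fcal$ is extendable, and Lemma \ref{Lem:Limit} together with the continuity of $\phi$ completes the proof.
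\end{proof}

\subsection{Real-valued stationary processes}\label{Subsec:Stationary}

Stationary NA Bernoulli processes are tail trivial by \cite[Corollary 2.9]{ABZ23}. Remark 2.10 of the arXiv version of that paper states, without a detailed proof, that this corollary and the summable covariances criterion extend to bounded processes. For bounded integer-valued processes their argument does carry over. For arbitrary real values the extension is false.

\begin{cor}\label{Cor:Stationary}
	There is a strongly stationary NA process $(V_u)_{u\in\Z}$ of nonconstant $[0,1]$-valued variables such that $|\cov(V_u,V_{u+d})|\le3^{-d}$ for all $d\ge0$, and every $V_u$ is almost surely equal to a random variable that is measurable with respect to $\bigcap_N\sigma(V_v:v\ge N)$.
\end{cor}

\begin{proof}
	Let $X^{(v)}$, $v\in\Z$, be independent copies of the symmetric sequence in Theorem \ref{Th:Main}, and put
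	\begin{align*}
		V_u=\sum_{j=1}^\infty3^{-j}X_j^{(u-j)}.
	\end{align*}
	The process is strongly stationary. The $V_u$ are increasing functions of disjoint parts of the NA family $(X_j^{(v)})_{j,v}$, so they are NA by Remark \ref{Rm:Infinite}. The covariance bound follows from $\cov(V_u,V_{u+d})=\sum_j3^{-2j-d}\cov(X_j,X_{j+d})$. Reading off ternary digits, we see that $(V_u)_{u\ge N}$ determines every $X_j^{(v)}$ with $v+j\ge N$. So the tail $\sigma$-field of $V$ contains $\Tcal(X^{(v)})$ for every $v$, and these $\sigma$-fields determine the whole family almost surely.
\end{proof}

\section{Tail triviality under negative regression}\label{Sec:NR}

We now prove Theorem \ref{Th:NR}, identify some classes to which it applies, and show by an example that its hypothesis does not imply summable covariances.

\subsection{Proof of Theorem \ref{Th:NR}}

Under negative regression, conditional expectation reverses monotonicity. For a tail variable, conditioning on all far coordinates changes nothing. Together, these facts force a monotone tail variable to be both increasing and decreasing, and hence constant.

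\begin{proof}[Proof of Theorem \ref{Th:NR}]
	Write $\Tcal=\Tcal(X)$. Call a bounded $\Tcal$-measurable variable $h$ \textit{ascending} if, for every $N$, it is an $L^1$-limit of increasing functions of finitely many $X_j$ with $j\ge N$. We will use that an increasing function on a subset of a finite cube extends to an increasing function on the whole cube.

	We first show that an ascending variable $h$ is almost surely constant. Let $B$ be finite, and approximate $h$ by increasing functions of coordinates outside $B$. By negative regression,
	\begin{align}\label{Eq:Reverse}
		x\mapsto\E[h\,|\,X_B=x]\ \text{ is decreasing on the support of }X_B.
	\end{align}
	For every $N$, martingale convergence gives $\E[h\,|\,X_N,\dots,X_M]\to h$ in $L^1$ as $M\to\infty$. So \eqref{Eq:Reverse} shows that $-h$ is ascending too. Applying \eqref{Eq:Reverse} to both $h$ and $-h$, we see that $\E[h\,|\,X_{[n]}=x]$ takes equal values at comparable points of the support. In particular, it takes equal values at two points that differ only in the last coordinate. Hence $\E[h\,|\,X_{[n]}]=\E[h\,|\,X_{[n-1]}]$ almost surely for every $n\ge1$. Letting $n\to\infty$ gives $h=\E[h]$.

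	Now let $f$ be an increasing function of finitely many coordinates. By forward and backward martingale convergence,
	\begin{align*}
		\E[f\,|\,\Tcal]=\lim_{N\to\infty}\lim_{M\to\infty}\E[f\,|\,X_N,\dots,X_M]\quad\text{in }L^1.
	\end{align*}
	For large $N$, the functions on the right are decreasing by negative regression. Thus $-\E[f\,|\,\Tcal]$ is ascending, and so $\E[f\,|\,\Tcal]=\E[f]$. The increasing functions $\prod_{i\in A}X_i$, with $A$ finite, span all functions of finitely many coordinates. Therefore $\Tcal$ is independent of $\sigma(X)$, and in particular of itself.
\end{proof}

\subsection{Conditional negative association and a Gaussian threshold example}

Negative regression can be checked one coordinate at a time. We include the short proof because the support need not be the whole cube.

\begin{lem}\label{Lem:Local}
	A Bernoulli sequence satisfies negative regression if
	\begin{align}\label{Eq:Local}
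		\cov\big(f(X_A),X_i\,\big|\,X_B\big)\le0\quad\text{almost surely}
	\end{align}
	for all pairwise disjoint finite sets $A$, $B$, $\{i\}$ and all increasing $f$.
\end{lem}

\begin{proof}
	Condition \eqref{Eq:Local} gives the required monotonicity between two points of the support that differ in one coordinate. So it suffices to join any $x\le x'$ in the support of $X_B$ by an increasing path of such steps within the support. Let $D$ be the set on which $x$ and $x'$ differ, and let $i\in D$. Condition on $X_{B\setminus D}=x_{B\setminus D}$. Both values of $X_i$ then have positive probability, and \eqref{Eq:Local} gives
	\begin{align*}
		\prb\big(X_{D\setminus\{i\}}=\zero\,\big|\,X_i=1\big)\ge\prb\big(X_{D\setminus\{i\}}=\zero\,\big|\,X_i=0\big)>0.
	\end{align*}
	Thus raising the $i$-th coordinate of $x$ gives a point of the support. Induction on $|D|$ finishes the proof.
\end{proof}

A Bernoulli sequence is \textit{conditionally NA} if it is NA and remains so after conditioning on the values of any finitely many coordinates. It has the \textit{stochastic covering property} \cite{PP14} if, for all pairwise disjoint finite $A$, $B$, $\{i\}$ and given $X_B$, the laws of $X_A$ under $X_i=0$ and under $X_i=1$ can be coupled so that the second vector is obtained from the first by turning at most a single one into a zero. Either property implies \eqref{Eq:Local}.

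\begin{cor}\label{Cor:CNA}
	Conditionally NA Bernoulli sequences are tail trivial, and so are Bernoulli sequences with the stochastic covering property.
\end{cor}

The second assertion removes the NA hypothesis from \cite[Remark 2.7]{ABZ23}. We finish with an infinite version of \cite[Example 3.9]{ABZ23}, which turns out to satisfy negative regression.

\begin{ex}\label{Ex:Threshold}
	Choose $\lambda_j>0$ with $\sum_j\lambda_j^2=1$ and $\sum_j\lambda_j=\infty$. Let $(Z_j)_{j\ge1}$ be independent standard Gaussian variables, put $Z_0=-\sum_j\lambda_jZ_j$, and let $X_j=1_{\{Z_j\ge0\}}$ for $j\ge0$. Then $\cov(X_0,X_j)=-\arcsin(\lambda_j)/(2\pi)$ for $j\ge1$, so \eqref{Eq:Summable} fails.

	We verify \eqref{Eq:Local}. Conditioning on $X_{B\setminus\{0\}}$ leaves the $Z_j$, $j\ge1$, independent and with log-concave densities. Suppose first that $0\notin B$. If $i=0$, then \eqref{Eq:Local} is Harris' inequality. If $i\ne0$, then $X_i$ is an increasing function of $Z_i$ alone, while $f(X_A)$ is decreasing in $Z_i$, and \eqref{Eq:Local} holds again.

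	Suppose now that $0\in B$ and $A\neq\emptyset$, and put $S=\sum_{j\in A}\lambda_jZ_j$ and $T=\lambda_iZ_i$. Given $X_B$, the density of $(Z_A,Z_i)$ is proportional to the standard Gaussian density times $\varphi(S+T)$. Here $\varphi(s)$ is $\prb(s+S'\le0)$ or $\prb(s+S'>0)$, according to the value of $X_0$, and $S'$ is the sum of the remaining terms $\lambda_jZ_j$, conditioned on $X_{B\setminus\{0\}}$. The variable $S'$ has a positive log-concave density, so $\varphi$ is positive and log-concave. Hence $\varphi(s+t')/\varphi(s+t)$ is decreasing in $s$ for $t'>t$, and $S$ is stochastically decreasing in $T$. Given $S=s$, $T$ and $X_B$, the vector $Z_A$ is distributed as a fixed Gaussian vector plus $s$ times a vector with positive entries. So the conditional mean of $f(X_A)$ is an increasing function of $s$ alone. It follows that $\E[f(X_A)\,|\,T,X_B]$ is decreasing in $T$, which gives \eqref{Eq:Local}.

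	Condition \eqref{Eq:Local} passes to independent unions. Countably many independent copies of this process therefore satisfy negative regression, and violate \eqref{Eq:Summable} even after any finite set of variables is removed.
\end{ex}

\end{document}
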